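\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\dip}{\mathbf{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Exact asymptotics at infinity for sublinear\\ fractional Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading term at infinity of the nonnegative weak solutions of
$$\fl u+\mu u=(I_\alpha*F(u))f(u)\quad\text{in }\R^N .$$
It is the positive root of an explicit scalar equation. No symmetry or monotonicity of $u$, no H\"older continuity of $f$ and no sign of $\int F(u)$ is assumed. For powers this gives an exact limit for every exponent, including the $s$-sublinear threshold. For competing nonlinearities we exhibit a new regime, in which positive solutions decay faster than $|x|^{-N-2s}$. For sign-changing solutions of the homogeneous equation we obtain the limit above the threshold. Below it, for $s\ge\frac12$, a monotonicity formula shows that $|u|$ either has the same profile in mean as a positive solution, or decays in mean at a much faster rate.
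\end{abstract}

\tableofcontents

\section{Introduction}

We study the behaviour as $|x|\to\infty$ of the solutions $u\in H^s(\R^N)$ of
\begin{equation}\label{eq:main}
\fl u+\mu u=\big(I_\alpha*F(u)\big)f(u)\quad\text{in }\R^N
\end{equation}
and of its homogeneous model
\begin{equation}\label{eq:power}
\fl u+\mu u=\big(I_\alpha*|u|^r\big)|u|^{r-2}u\quad\text{in }\R^N .
\end{equation}
Here $N\ge2$, $s\in(0,1)$, $\alpha\in(0,N)$, $\mu>0$, $F'=f$ and $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$. The constants $C_{N,\alpha}$ and $C_{N,s}$ are recalled in Section \ref{sec:prel}. For $s=\frac12$, $N=3$, $\alpha=2$, these equations are massless relatives of the boson star equation \cite{FJL}. We set
$$r_0:=\frac{N+\alpha}{N},\qquad r^*:=\frac{N+\alpha+4s}{N+2s},\qquad q:=\frac{N+\alpha}{N-2s},\qquad \gamma:=\frac{N-\alpha}{2-r}\quad(r<2).$$
Then $r_0<r^*<\min\{2,q\}$, and $\gamma$ increases from $N$ to $N+2s$ as $r$ goes from $r_0$ to $r^*$.

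For $s=1$ and $r<2$, Moroz and Van Schaftingen \cite{MVS} computed $\lim|x|^\gamma u(x)$ for ground states. Xia, Zhang and Zhang extended this to all positive solutions; see \cite[Section 2]{XZZ} and their earlier work quoted there. For $s<1$, positive solutions are comparable to $|x|^{-N-2s}$ if $f$ is linear or superlinear at zero \cite{DSS,CGT}. The sublinear case was treated by Gallo, who discovered the threshold $r^*$.

\begin{Theorem}[{\cite[Theorem 1.3]{Ga}}]
Let $r\in[r_0,2)$ and $\beta:=\min\{\gamma,N+2s\}$. If $u$ is a positive, radial and decreasing weak solution of \eqref{eq:power}, then $|x|^\beta u(x)$ stays between two positive constants at infinity. If $r<r^*$, it converges to $(C_{N,\alpha}\|u\|_r^r/\mu)^{1/(2-r)}$.
\end{Theorem}

The version for \eqref{eq:main} is \cite[Theorem 2.3]{Ga}. Its lower bound also requires that $f$ be locally H\"older continuous and that $\int F(u)>0$. To our knowledge these are the best available results for $s<1$. They give no limit for $r\ge r^*$, and they need either symmetry or an a priori decay. We remove all these restrictions, starting with the homogeneous case. For a solution of \eqref{eq:power} let
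$$A:=C_{N,\alpha}\int_{\R^N}|u|^r,\qquad K:=C_{N,s}\int_{\R^N}u,\qquad \ell:=(A/\mu)^{\frac1{2-r}}\quad(r<2).$$
The finiteness of these numbers, where they appear, is part of the statements.

\begin{Theorem}\label{thm:power}
Let $r\in[r_0,q]$ and let $u\geq0$, $u\not\equiv0$, be a weak solution of \eqref{eq:power}. Then, as $|x|\to\infty$:
\begin{itemize}
\item if $r<r^*$, $\ |x|^\gamma u(x)\to\ell$;
\item if $r=r^*$, $\ |x|^{N+2s}u(x)\to t_*$, the unique positive root of $\mu t=At^{r-1}+K$;
\item if $r>r^*$, $\ |x|^{N+2s}u(x)\to K/\mu$.
\end{itemize}
\end{Theorem}

At the threshold both nonlocal terms contribute, and $t_*>\max\{\ell,K/\mu\}$. For $r\ge2$ the last limit is of a kind familiar from the fractional Schr\"odinger equation \cite[Appendix C]{FLS}. Next we drop the sign condition.

\begin{Theorem}\label{thm:nodal}
Let $r\in[r_0,q]$ and let $u\not\equiv0$ be any weak solution of \eqref{eq:power}.
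\begin{itemize}
\item[(i)] If $r>r^*$, then $|x|^{N+2s}u(x)\to K/\mu$. If $r=r^*$, the limit points of $|x|^{N+2s}u(x)$ lie between the smallest and the largest real root of $\mu t=A|t|^{r-2}t+K$. If $r<r^*$, then $\limsup|x|^\gamma|u(x)|\le\ell$.
\item[(ii)] If $r_0<r<r^*$ and $s\ge\frac12$, exactly one of the following holds as $R\to\infty$:
$$\text{\rm(a)}\ \ \fint_{R<|x|<2R}\big||x|^\gamma|u|-\ell\big|\to0;\qquad
\text{\rm(b)}\ \ \Big(\fint_{R<|x|<2R}|u|^r\Big)^{\frac1r}=O\big(R^{-\frac{\alpha+2s}{r-1}}\big).$$
\end{itemize}
\end{Theorem}

In (ii) we have $\frac{\alpha+2s}{r-1}>N+2s>\gamma$, so a whole interval of decay rates is forbidden. The convergence in (a) cannot be uniform for a solution that is odd with respect to a hyperplane.

Both theorems express one principle: far from the origin, \eqref{eq:power} reduces to
\begin{equation}\label{eq:heur}
\mu u=A|x|^{\alpha-N}|u|^{r-2}u+K|x|^{-N-2s}.
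\end{equation}
For $r<r^*$, alternative (a) corresponds to the two outer roots of \eqref{eq:heur}, and (b) to the middle one. Instead of the global barriers and the chain rule of \cite{Ga}, we touch the graph of $u$ with a bump at scale $\eps|x|$, as is done for nonlocal Harnack inequalities \cite{CS}. At the contact point we keep the exact contribution of the bulk of $u$. For Theorem \ref{thm:nodal}(ii) we prove a monotonicity formula at infinity.

Section \ref{sec:gen} contains the results for general $f$. Sections \ref{sec:prel} and \ref{sec:est} provide the tools and the a priori estimates. The bounds from above and below are proved in Sections \ref{sec:above} and \ref{sec:below}, and the monotonicity formula in Section \ref{sec:mono}. The proofs are completed in Section \ref{sec:proofs}, and an example is constructed in the Appendix.

\section{Comments and generalizations}\label{sec:gen}

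We assume throughout the conditions under which the weak formulation is usually set:
\begin{itemize}
\item[(f1)] $f\in C(\R)$ and $F(t)=\int_0^tf$;
\item[(f2)] $|f(t)|\le C(|t|^{r_0-1}+|t|^{q-1})$ for all $t\in\R$.
\end{itemize}
We compare $f$ near $0^+$ with a function $h:(0,\infty)\to(0,\infty)$. We call $h$ \emph{admissible} if, for some $\theta\in(0,\frac12]$,
$$\lambda^\theta h(t)\le h(\lambda t)\le\lambda^{1-\theta}h(t)\qquad\text{for all }t>0,\ \lambda\ge1 .$$
The powers $t^{r-1}$ with $1<r<2$ are admissible. For $k\in\R$ and $b>0$, let $\mathcal U(k,b)$ be the unique positive root of $\mu t=kh(t)+b$ (see Lemma \ref{lem:root}). For a solution of \eqref{eq:main} put
$$A:=C_{N,\alpha}\int_{\R^N}F(u),\qquad K:=C_{N,s}\int_{\R^N}u,\qquad b(x):=\frac{C_{N,s}}{|x|^{N+2s}}\int_{B_{|x|}}u .$$
The symbol $\sim$ means that the quotient tends to $1$ as $|x|\to\infty$.

\begin{Theorem}\label{thm:main}
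Let $u\ge0$, $u\not\equiv0$, be a weak solution of \eqref{eq:main}. Then $u$ is continuous and positive, it solves the equation at every point, and $F(u)\in L^1(\R^N)$. Suppose $A\ne0$, let $h$ be admissible and $k\neq0$, and set $U_k(x):=\mathcal U\big(k|x|^{\alpha-N},b(x)\big)$.
\begin{itemize}
\item[(i)] If $\limsup_{t\to0^+}Af(t)/h(t)\le k$, then $\limsup_{|x|\to\infty}u/U_k\le1$.
\item[(ii)] If $\liminf_{t\to0^+}Af(t)/h(t)\ge k$, then $\liminf_{|x|\to\infty}u/U_k\ge1$.
\end{itemize}
In particular, $u\sim U_k$ if $Af(t)/h(t)\to k$.
\end{Theorem}

\begin{Corollary}\label{cor:table}
Let $u\ge0$, $u\not\equiv0$, be a weak solution of \eqref{eq:main}.
\begin{itemize}
\item[(i)] If $f(t)=O(t^{r-1})$ as $t\to0^+$ for some $r>r^*$, then $u\sim\frac K\mu|x|^{-N-2s}$.
\item[(ii)] If $Af(t)/t^{r-1}\to k\ne0$ as $t\to0^+$ for some $r\in[r_0,r^*]$, then
$$u(x)\sim\begin{cases}
(k/\mu)^{\frac1{2-r}}\,|x|^{-\gamma}&\text{if }r<r^*,\ k>0,\\[2pt]
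(K/|k|)^{\frac1{r-1}}\,|x|^{-\frac{\alpha+2s}{r-1}}&\text{if }r<r^*,\ k<0,\\[2pt]
t_*\,|x|^{-N-2s}&\text{if }r=r^*,
\end{cases}$$
where $t_*$ is the positive root of $\mu t=kt^{r-1}+K$.
\end{itemize}
In all these cases $K<\infty$, except when $r=r_0$ and $k>0$.
\end{Corollary}

The second line of (ii) does occur. Hence, without the condition $\int F(u)>0$, the lower bound $u\ge c|x|^{-\beta}$ is false for positive solutions, and so is the weaker bound $u\geq c|x|^{-N-2s}$.

\begin{Proposition}\label{prop:example}
For every $r\in(r_0,r^*)$ and every small $\eps>0$, equation \eqref{eq:main} with $F(t)=\eps t_+^r-(t-1)_+^r$ has a positive radial solution with $\int F(u)<0$. This solution satisfies $u\sim c|x|^{-\frac{\alpha+2s}{r-1}}$ for some $c>0$.
\end{Proposition}

The remaining case is $A=0$.

\begin{Theorem}\label{thm:zero}
Let $u\ge0$, $u\not\equiv0$, be a weak solution of \eqref{eq:main} with $A=0$. Then $K<\infty$, and if $s>\frac12$ the vector $\dip:=(N-\alpha)C_{N,\alpha}\int yF(u(y))\,dy$ is well defined.
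\begin{itemize}
\item[(i)] If $s\le\frac12$, or if $\dip=0$ (for instance if $u$ is even), then $u\sim\frac K\mu|x|^{-N-2s}$, whatever $f$ is.
\item[(ii)] If $s>\frac12$, $\dip\ne0$ and $f(t)/h(t)\to c\ne0$ as $t\to0^+$ with $h$ admissible, then
$$u(x)\sim\mathcal U\big(c\,\dip\cdot x\,|x|^{\alpha-N-2},\,K|x|^{-N-2s}\big)$$
uniformly on each cone $\{|\dip\cdot x|\ge\delta|x|\}$, $\delta>0$.
\end{itemize}
\end{Theorem}

\begin{Remark}\
\begin{itemize}
\item Theorem \ref{thm:main} proves the conjecture stated after Corollary 6.4 of \cite{Ga}: continuity of $f$ is enough.
\item Suppose $tf(t)/F(t)\to r\in(1,2)$ as $t\to0^+$, as happens for $f(t)=t^{r-1}|\log t|^\kappa$. Then $|F(t)|/t$, continued as a power away from zero, is admissible, and Theorem \ref{thm:main} gives the exact profile.
\item If $r=r_0$ and $k>0$, then $u\notin L^1(\R^N)$. The integrability asserted in \cite[Theorem 1.2]{CGT} and used in \cite{Ga} is therefore not available at this endpoint. We do not use it.
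\item We do not know whether Theorem \ref{thm:nodal}(ii) holds for $s<\frac12$, since our proof needs $u\in H^1$. We also do not know whether alternative (b) ever occurs. It is excluded if $u$ is stable outside a compact set; see Remark \ref{rem:stable}.
\end{itemize}
\end{Remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Definitions and notations}

The operator $\fl$ is the Fourier multiplier $|\xi|^{2s}$, and
$$C_{N,s}=\frac{4^s\Gamma(\frac N2+s)}{\pi^{N/2}|\Gamma(-s)|},\qquad C_{N,\alpha}=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)} .$$
We write $B_R=B_R(0)$ and $2^*_s=\frac{2N}{N-2s}$. The space of continuous functions vanishing at infinity is $C_0$, and HLS stands for the Hardy--Littlewood--Sobolev inequality. Constants $C,c>0$ may depend on $u$, but on a small parameter $\eps$ only when written $C_\eps$.

For $u\in H^s(\R^N)$ set
$$V:=I_\alpha*F(u),\qquad g:=Vf(u).$$
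By (f2) and HLS, $F(u)\in L^{\frac{2N}{N+\alpha}}$ and $g\in L^2+L^{\frac{2N}{N+2s}}\subset H^{-s}$. A \emph{weak solution} is a function $u\in H^s$ with $\fl u+\mu u=g$ in $H^{-s}$. Equivalently $u=G*g$, where $\widehat G=(|\xi|^{2s}+\mu)^{-1}$. We have
\begin{equation}\label{eq:G}
0<G(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\},\qquad|\nabla G(x)|\le C|x|^{-N-2s-1}.
\end{equation}
The first bound is in \cite[Section 2]{Kw}. The second follows from it, because by subordination to Gaussians $|\nabla G|$ equals $2\pi|x|$ times the same kernel in dimension $N+2$.

We also use \cite[Theorem 1.1]{Kw}: if $w\in C_0$ and the distribution $\fl w$ belongs to $C_0$, then at every point
\begin{equation}\label{eq:pv}
-\fl w(y)=C_{N,s}\lim_{\delta\to0}\int_{|z-y|>\delta}\frac{w(z)-w(y)}{|z-y|^{N+2s}}\,dz .
\end{equation}
Sections \ref{sec:est}--\ref{sec:below} use only the continuity and the growth of $F$ and $f$. They therefore apply to \eqref{eq:power} with the pair $F(t)=|t|^r$, $f(t)=|t|^{r-2}t$, for which the two definitions of $A$ agree.

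\subsection{Auxiliary lemmas}

Part (a) of the first lemma is the regularity lifting of \cite{CL}.

\begin{Lemma}\label{lem:iter}
{\rm(a)} Let $\mathcal L$ be an integral operator with nonnegative kernel and norm at most $\frac12$ on both $L^p$ and $L^n$. If $0\le\varphi\le\psi+\mathcal L\varphi$ with $\varphi\in L^p$ and $0\le\psi\in L^n$, then $\varphi\in L^n$.

{\rm(b)} Let $S\ge0$ be bounded, $\Lambda>1$ and $\kappa>0$. If $S(\Lambda R)\le\frac12\Lambda^{-\kappa}S(R)+CR^{-\kappa}$ for large $R$, then $S(R)=O(R^{-\kappa})$.
\end{Lemma}

\begin{proof}
In (a), $\varphi\le\sum_{i<j}\mathcal L^i\psi+\mathcal L^j\varphi$ and $\mathcal L^j\varphi\to0$ in $L^p$. In (b), the function $\tilde S(R)=R^\kappa S(R)$ satisfies $\tilde S(\Lambda R)\le\frac12\tilde S(R)+C$.
\end{proof}

\begin{Lemma}[The scalar equation]\label{lem:root}
Let $h$ be admissible, $k\in\R$ and $b>0$. Then $\mu t=kh(t)+b$ has a unique positive root $\mathcal U(k,b)$. Let $\mu',k',b'$ be obtained from $\mu,k,b$ by multiplication by three factors in $[\Lambda^{-1},\Lambda]$, and let $t>0$.
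\begin{itemize}
\item If $\mu't\le k'h(t)+b'$, then $t\le\Lambda^{2/\theta}\,\mathcal U(k,b)$.
\item If $\mu't\ge k'h(t)+b'$, then $t\ge\Lambda^{-2/\theta}\,\mathcal U(k,b)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $\Psi(t)=\mu t/(kh(t)+b)$ if $k\ge0$, and $\Psi(t)=(\mu t+|k|h(t))/b$ if $k<0$. The function $\Psi$ is continuous, and $\Psi(\lambda t)\ge\lambda^\theta\Psi(t)$ for $\lambda\ge1$. The equation reads $\Psi(t)=1$. The two inequalities imply $\Psi(t)\le\Lambda^2$ and $\Psi(t)\ge\Lambda^{-2}$, respectively.
\end{proof}

\begin{Lemma}[Contact points]\label{lem:contact}
Let $w,\fl w\in C_0$, $\eps\in(0,\frac14]$ and $\rho=|x|>0$. Set
$$J(y):=C_{N,s}\int_{B_{\rho/2}}\frac{w(z)}{|y-z|^{N+2s}}\,dz,\qquad M:=\sup_{|z|\ge\rho/2}|w(z)| .$$
\begin{itemize}
\item[(i)] There is $y$ with $|y-x|\le\eps\rho$, $w(y)\ge w(x)$ and $-\fl w(y)\le J(y)+C_\eps\rho^{-2s}M$.
\item[(ii)] If $w>0$, there is $y$ with $|y-x|\le\eps\rho$, $w(y)\le w(x)$ and $-\fl w(y)\ge J(y)-C_\eps\rho^{-2s}w(y)$.
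\end{itemize}
\end{Lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(\R^N)$ with $0\le\eta\le\eta(0)=1$ and $\{\eta>0\}=B_1$. Let $\phi(z)=\eta(\frac{z-x}{\eps\rho})$.

(i) Put $\psi=3M(1-\phi)$. The function $w-\psi$ is at least $-M$ at $x$, and at most $-2M$ on $\{|z|\ge\rho/2\}\setminus B_{\eps\rho}(x)$. So its maximum over $\{|z|\ge\rho/2\}$ is attained at some $y$ with $|y-x|\le\eps\rho$, and $w(y)\ge w(x)$. For all $z$,
$$w(z)-w(y)\le\psi(z)-\psi(y)+(w(z)+M)\chi_{B_{\rho/2}}(z),$$
since $\psi=3M\geq\psi(y)$ on $B_{\rho/2}$. Insert this in \eqref{eq:pv}, and use $|\fl\psi|\le CM(\eps\rho)^{-2s}$ and $|y-z|\ge\rho/4$ on $B_{\rho/2}$.

(ii) The continuous function $\fl\eta$ is negative on $\partial B_1$, so $\fl\eta\le C\eta$ in $B_1$. Let $t$ be the minimum of $w/\phi$ over $B_{\eps\rho}(x)$. It is attained at an interior point $y$, and $w(y)=t\phi(y)\le t\le w(x)$. The function $w-t\phi$ is nonnegative, vanishes at $y$ and equals $w$ on $B_{\rho/2}$. By \eqref{eq:pv},
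\[
-\fl w(y)\ge J(y)-t\fl\phi(y)\ge J(y)-C(\eps\rho)^{-2s}w(y).\qedhere
\]
\end{proof}

\section{Some preliminary estimates}\label{sec:est}

In this section and the next, $u\not\equiv0$ is a weak solution of \eqref{eq:main} of arbitrary sign. For positive solutions, boundedness is also proved in \cite{CGT}.

\begin{Lemma}\label{lem:bdd}
We have $u,V,g\in C_0$. Hence \eqref{eq:main} holds at every point in the sense of \eqref{eq:pv}.
\end{Lemma}

\begin{proof}
Let $p=2^*_s$ and $\lambda\ge1$. The set $E=\{|u|>\lambda\}$ has finite measure. Put $v=|u|\chi_E$ and $W=I_\alpha*v^q$. Since $\frac{2N}{N+\alpha}<\frac N\alpha$, the Riesz potential maps $L^{\frac{2N}{N+\alpha}}\cap L^\infty$ into $C_0$. Therefore $|V|\le C_\lambda+CW$ and $|f(u)|\le C_\lambda+Cv^{q-1}$, with $C$ independent of $\lambda$. It follows that
$$v\le C_\lambda\,\chi_E\,G*(1+W+v^{q-1})+\mathcal Lv,\qquad\mathcal L\varphi:=C\,I_{2s}*\big(v^{q-1}I_\alpha*(v^{q-1}\varphi)\big).$$
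Here $W\in L^{\frac{2N}{N-\alpha}}$ and $v^{q-1}\in L^{\frac{2N}{\alpha+2s}}$, and both exponents exceed $\frac{2N}{N+2s}$. By \eqref{eq:G} and Young's inequality, the first term lies in $L^{n_0}$ for all $n_0>p$ close to $p$. By H\"older's inequality and HLS, $\mathcal L$ has norm at most $C\|v\|_p^{2(q-1)}$ on $L^p$ and on $L^{n_0}$, if $n_0$ is close enough to $p$. For large $\lambda$, Lemma \ref{lem:iter}(a) gives $v\in L^{n_0}$.

Suppose $v\in L^n$ with $n\ge n_0$. Young's and H\"older's inequalities, applied in turn to $W$, $g$ and $G*g$, give $v\in L^t$ for every $t\in[1,\infty]$ such that
$$\frac1t>\Big(\frac qn-\frac\alpha N\Big)_++\frac{q-1}n-\frac{2s}N=\frac1n+\max\Big\{2(q-1)\Big(\frac1n-\frac1p\Big),\ \frac{q-2}n-\frac{2s}N\Big\}.$$
As $\frac{q-2}p<\frac{2s}N$, the maximum is below a negative constant independent of $n\geq n_0$. After finitely many steps, $u\in L^\infty$. Then $V\in C_0$ and $g\in L^2\cap L^\infty$. Since $G\in L^1$, we get $u=G*g\in C_0$, and so $g\in C_0$.
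\end{proof}

\begin{Lemma}\label{lem:int}
We have $u\in L^{r_0}(\R^N)$, and therefore $F(u)\in L^1(\R^N)$.
\end{Lemma}

\begin{proof}
Let $H=|u|^{\alpha/N}\in L^{2N/\alpha}\cap L^\infty$, $H_1=H\chi_{B_R}$ and $H_2=H-H_1$. Since $u$ is bounded,
$$|u|\le C\,G*\big(H\,I_\alpha*(H|u|)\big)=\psi+\mathcal L|u|,$$
where
$$\mathcal L\varphi:=C\,G*\big(H_2\,I_\alpha*(H_2\varphi)\big),\qquad\psi:=C\,G*\big(H_1\,I_\alpha*(H|u|)+H_2\,I_\alpha*(H_1|u|)\big).$$
By HLS, $\mathcal L$ has norm at most $C\|H_2\|_{2N/\alpha}^2$ on $L^n$ whenever $\frac\alpha{2N}<\frac1n<1-\frac\alpha{2N}$. Both $n=2$ and $n=r_0$ are allowed. The first summand in $\psi$ is bounded with compact support. The second is in $L^{r_0}$ by the same HLS estimate, because $|u|\chi_{B_R}\in L^{r_0}$. Take $R$ large and apply Lemma \ref{lem:iter}(a).
\end{proof}

From now on
$$\rho:=|x|,\qquad M(R):=\sup_{|z|\ge R}|u(z)|,\qquad m(R):=\int_{B_R}|u| .$$

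\begin{Lemma}\label{lem:decayN}
We have $u=O(|x|^{-N})$. Moreover, if $|f(u)|\le C|u|^{r-1}$ for some $r\in[r_0,2)$, which is always true for $r=r_0$, then for large $\rho$
\begin{equation}\label{eq:crude}
|u(x)|\le C\sup_{|y|\ge3\rho/4}|V(y)|^{\frac1{2-r}}+C\rho^{-N-2s}m(\rho).
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:contact}(i) with $\eps=\frac14$ to $w=\pm u$, with the sign chosen so that $w(x)=|u(x)|$. At the contact point, $|u(y)|\ge|u(x)|$ and
$$\mu|u(y)|\le C|V(y)||u(y)|^{r-1}+C\rho^{-N-2s}m(\rho)+C\rho^{-2s}M(\rho/2).$$
As in \cite{MVS,Ga}, we absorb $|u(y)|^{r-1}$ by Young's inequality. This gives \eqref{eq:crude} with the additional term $C\rho^{-2s}M(\rho/2)$.

Split $F(u)$ at the sphere $|z|=\rho/2$, and use $\|I_\alpha*\varphi\|_\infty\le C\|\varphi\|_1^{\alpha/N}\|\varphi\|_\infty^{1-\alpha/N}$ on the outer part. By Lemma \ref{lem:int},
$$|V(y)|^{\frac N{N-\alpha}}\le C\rho^{-N}+CM(\rho/2)^{r_0}\qquad\text{for }|y|\ge\tfrac34\rho .$$
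Assume $M(R)=O(R^{-\kappa})$ with $0\le\kappa<N$; this holds for $\kappa=0$. Then $m(\rho)=O(\rho^{N-\kappa})$. Taking $r=r_0$ and recalling that $M(R)\to0$, we obtain
$$M(2R)\le o(1)M(R)+CR^{-\min\{N,\kappa+2s\}} .$$
By Lemma \ref{lem:iter}(b), $\kappa$ can be replaced by $\min\{N,\kappa+2s\}$. Thus $M(R)=O(R^{-N})$. Since $m(\rho)\ge c$, the additional term can now be dropped.
\end{proof}

In particular $m(\rho)\le C\log\rho$. For fixed $\eps$ we also have $m(\rho)-m(\eps\rho)=o(m(\rho))$: the difference is bounded, and it tends to zero if $m$ is bounded. Splitting the integral $J$ of Lemma \ref{lem:contact} (with $w=u$) at $|z|=\eps\rho$, we get
\begin{equation}\label{eq:J}
|J(y)-b(x)|\le C\eps\rho^{-N-2s}m(\rho)\qquad\text{for }|y-x|\le\eps\rho,\ \rho\ge R_\eps .
\end{equation}
The next lemma is a variant of \cite[Lemma 6.2]{MVS}.

\begin{Lemma}\label{lem:riesz}
Let $|\varphi(x)|\le C(1+|x|)^{-N-\tau}$, $0<\sigma<\tau$ and $\sigma\le2$. Then
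$$I_\alpha*\varphi(x)=I_\alpha(x)\int\varphi-\nabla I_\alpha(x)\cdot\int y\varphi(y)\,dy+O(|x|^{\alpha-N-\sigma}),$$
where the second term is omitted if $\sigma\le1$. In particular, $V(x)=(A+o(1))|x|^{\alpha-N}$.
\end{Lemma}

\begin{proof}
For $|y|\le|x|/2$, the Taylor remainder of $I_\alpha(x-y)$ is at most $C|x|^{\alpha-N-\sigma}|y|^\sigma$, and $|y|^\sigma\varphi\in L^1$. The region $|y|>|x|/2$ contributes $O(|x|^{\alpha-N-\tau})$ to each term, by scaling. The last claim follows from $F(u)=O(|x|^{-N-\alpha})$.
\end{proof}

\section{Estimate from above}\label{sec:above}

By Lemma \ref{lem:contact}(i) and \eqref{eq:J}, for $\eps\in(0,\frac14]$ and $\rho\ge R_\eps$ there is $y$ with $|y-x|\le\eps\rho$ such that
\begin{equation}\label{eq:up}
u(x)\le u(y),\qquad\mu u(y)\le g(y)+b(x)+C\eps\rho^{-N-2s}m(\rho)+C_\eps\rho^{-2s}M(\rho/2).
\end{equation}
The same holds, at another point $y$, with $(-u,-g,-b)$ in place of $(u,g,b)$.

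\begin{Proposition}\label{prop:signed}\
\begin{itemize}
\item[(i)] If $u\in L^1$, $u=o(|x|^{-N})$ and $g=o(|x|^{-N-2s})$, then $|x|^{N+2s}u(x)\to K/\mu$.
\item[(ii)] If $|f(u)|\le C|u|^{r-1}$ with $r\in(r_0,2)$, then $u=O(|x|^{-\min\{\gamma,N+2s\}})$. If moreover $r>r^*$, then $|x|^{N+2s}u(x)\to K/\mu$.
\item[(iii)] Theorem \ref{thm:nodal}(i) holds.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Multiply \eqref{eq:up} and its counterpart for $-u$ by $\rho^{N+2s}$. Let $\rho\to\infty$ and then $\eps\to0$.

(ii) By \eqref{eq:crude} and Lemma \ref{lem:riesz}, $|u|\le C\rho^{-\gamma}+C\rho^{-N-2s}m(\rho)$. Since $\gamma>N$ and $m(\rho)\le C\log\rho$, we get $u\in L^1$, and the bound follows. If $r>r^*$, then $g=O(\rho^{\alpha-N-(r-1)(N+2s)})=o(\rho^{-N-2s})$, and (i) applies.

(iii) The case $r>r^*$ follows from (ii); as $u$ is bounded, an exponent $r\ge2$ can be lowered into $(r^*,2)$.

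Let $r=r^*$. By (ii) and \eqref{eq:up}, the bounded quantity $t=\rho^{N+2s}u(y)$ satisfies $\mu t\le A|t|^{r-2}t+K+C\eps+o(1)$. Letting $\rho\to\infty$ and $\eps\to0$, we see that $\limsup\rho^{N+2s}u(x)$ is at most the largest root. The same argument applies to $-u$.

Let $r<r^*$. Use \eqref{eq:up} for $\pm u$, with the sign of $u(x)$. Its last three terms are $o(\rho^{-\gamma})$. So $t=\rho^\gamma|u(y)|\ge\rho^\gamma|u(x)|$ satisfies $\mu t\le(1+C\eps)At^{r-1}+o(1)$, which gives the claim.
\end{proof}

\begin{Proposition}\label{prop:above}
Let $u>0$ and $A\ne0$. Under the hypothesis of Theorem \ref{thm:main}(i), $\limsup u/U_k\le1$.
\end{Proposition}

\begin{proof}
We have $V(y)=(1+O(\eps))A\rho^{\alpha-N}$ and $u(y)\to0$. For small $\eps$ and large $\rho$, \eqref{eq:up} therefore yields
\begin{equation}\label{eq:up2}
\mu u(y)\le k'\rho^{\alpha-N}h(u(y))+(1+C\eps)b(x)+C_\eps\rho^{-2s}M(\rho/2),\qquad|k'/k-1|\le C\eps .
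\end{equation}
By Lemma \ref{lem:decayN} the last term is at most $C_\eps b(x)$. Lemma \ref{lem:root}, used with one fixed $\eps$, gives $u\le CU_k$ at infinity. We now use this to remove the last term.

If $k<0$, then $U_k\le b/\mu=o(\rho^{-N})$, so the last term of \eqref{eq:up2} is $o(b(x))$.

If $k>0$, let $|z|\ge\rho/2$. From $m(|z|)\le m(\rho)+C\log_+(|z|/\rho)$ we get $b(z)\le Cb(x)$, and Lemma \ref{lem:root} gives $U_k(z)\le CU_k(x)$. Thus $M(\rho/2)\le CU_k(x)$. At points where $u(x)\ge U_k(x)$, the last term of \eqref{eq:up2} is then $o(u(y))$.

In both cases Lemma \ref{lem:root} gives $u(x)\le(1+C\eps)U_k(x)$ for large $\rho$.
\end{proof}

\section{Estimate from below}\label{sec:below}

Let $u\ge0$, $u\not\equiv0$. If $u(y)=0$, the equation gives $\fl u(y)=0$, whereas \eqref{eq:pv} gives $\fl u(y)<0$. Hence $u>0$. By Lemma \ref{lem:contact}(ii) and \eqref{eq:J}, for $\rho\ge R_\eps$ there is $y$ with $|y-x|\le\eps\rho$ such that
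\begin{equation}\label{eq:low}
u(x)\ge u(y),\qquad(\mu+\eps)u(y)\ge g(y)+(1-C\eps)b(x).
\end{equation}

\begin{Proposition}\label{prop:below}
Let $A\ne0$. Under the hypothesis of Theorem \ref{thm:main}(ii), $\liminf u/U_k\ge1$.
\end{Proposition}

\begin{proof}
For small $\eps$ and large $\rho$, we have $g(y)\ge k'\rho^{\alpha-N}h(u(y))$ with $|k'/k-1|\le C\eps$. By \eqref{eq:low} and Lemma \ref{lem:root}, $u(x)\ge u(y)\ge(1-C\eps)U_k(x)$.
\end{proof}

\section{A monotonicity formula for sign-changing solutions}\label{sec:mono}

Here $s\ge\frac12$, $r_0<r<r^*$, and $u\not\equiv0$ solves \eqref{eq:power}. Put $a=N-\alpha$ and $\sigma=N+2s-\gamma>0$, and fix $0<\delta<\min\{1,r\gamma-N\}$. Note that $a+r\gamma=2\gamma$. By Proposition \ref{prop:signed} and Lemma \ref{lem:riesz},
\begin{equation}\label{eq:known}
|u|+|g|\le C(1+|x|)^{-\gamma},\qquad\limsup_{|x|\to\infty}|x|^\gamma|u|\le\ell,\qquad V=A|x|^{-a}\big(1+O(|x|^{-\delta})\big).
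\end{equation}
In particular $u\in H^{2s}\subset H^1$. For $1<p<\infty$ and large $R$,
$$\|\nabla u\|_{L^p(|x|>R)}\le C_pR^{N/p-\gamma}.$$
Indeed, split $g$ at $|x|=R/2$ in $u=G*g$. The inner part is handled by \eqref{eq:G}. For the outer part, $\xi/(|\xi|^{2s}+\mu)$ is a Mikhlin multiplier, since $2s\ge1$.

Fix a smooth $\zeta:\R^N\to[0,1]$ equal to $0$ on $B_{1/4}$ and to $1$ outside $B_{1/2}$. For large $R$ let $v=\zeta(\cdot/R)u$ and $v_\lambda=(\lambda-\Delta)^{-1}v$, $\lambda>0$. Then $\|v\|_{W^{1,p}}\le C_pR^{N/p-\gamma}$. The kernel of $(\lambda-\Delta)^{-1}$ and its gradient have $L^1$ norms $\lambda^{-1}$ and $C\lambda^{-1/2}$, so
\begin{equation}\label{eq:res}
\lambda^{1/2}\|\nabla v_\lambda\|_p+\|\Delta v_\lambda\|_p\le C_pR^{N/p-\gamma}\min\{1,\lambda^{-1/2}\}.
\end{equation}
Following the approach to virial identities in \cite{BHL}, we use the formula $\fl v=-c_s\int_0^\infty\lambda^{s-1}\Delta v_\lambda\,d\lambda$ in $L^2$, where $c_s=\frac{\sin\pi s}\pi$. Define
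$$T:=c_s\int_0^\infty\lambda^s\,\nabla v_\lambda\otimes\nabla v_\lambda\,d\lambda,\qquad e:=\tr T+c_s\int_0^\infty\lambda^{s-1}(\Delta v_\lambda)^2\,d\lambda ,$$
and rescale:
$$w_R(x):=R^\gamma u(Rx),\qquad T_R(x):=R^{2\gamma}T(Rx),\qquad e_R(x):=R^{2\gamma}e(Rx).$$
The matrix $T_R$ is positive semidefinite and $\tr T_R\le e_R$. By \eqref{eq:res} and Minkowski's inequality, $\|e_R\|_p\le C_p$ for $1\le p<\infty$. Finally let $\Omega=\{3<|x|<6\}$ and
$$S(R):=\sup_{R'\ge R}\int_{1<|x|<2}|w_{R'}|^r,\qquad\mathcal E(R):=R^{-\delta}S(R/4)+R^{-\sigma}S(R/4)^{1/r}.$$
Both functions are bounded and nonincreasing for large $R$. Since $|w_R|\le C|x|^{-\gamma}$ and $r\gamma>N$, a dyadic decomposition gives
\begin{equation}\label{eq:S}
\int_{|x|>1/4}\big(|w_R|^r+w_R^2\big)\le CS(R/4).
\end{equation}

\begin{Lemma}\label{lem:ident}
Let a vector field $Y$ and a function $\psi$ be smooth, bounded together with all their derivatives, and zero on $B_1$. Define $E_1$ and $E_2$ by
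\begin{align}
E_1&:=\int T_R:DY+\int\Big(\frac Ar\frac{|w_R|^r}{|x|^a}-\frac\mu2w_R^2-\frac{e_R}2\Big)\dv Y-\frac{aA}r\int\frac{|w_R|^r}{|x|^{a+2}}\,Y\cdot x,\label{eq:E1}\\
E_2&:=\int\psi\Big(e_R+\mu w_R^2-A\frac{|w_R|^r}{|x|^a}\Big).\label{eq:E2}
\end{align}
Then $|E_1|\le C\|DY\|_\infty\mathcal E(R)$ and $|E_2|\le C\|\psi\|_{C^2}\mathcal E(R)$. If $Y\in C_c^\infty(\Omega)$, then also $|E_1|\le C(R^{-\delta}+R^{-\sigma})\|DY\|_2$.
\end{Lemma}

\begin{proof}
Let $X=R^{2\gamma-N+1}Y(\cdot/R)$ and $\chi=R^{2\gamma-N}\psi(\cdot/R)$. Write $v=\lambda v_\lambda-\Delta v_\lambda$ and integrate by parts. With $e_\lambda=\lambda|\nabla v_\lambda|^2+(\Delta v_\lambda)^2$, we find
$$-\int\Delta v_\lambda\,X\cdot\nabla v=\int\Big(\lambda\nabla v_\lambda\cdot DX\,\nabla v_\lambda-\frac{e_\lambda}2\dv X\Big),\qquad
-\int\Delta v_\lambda\,\chi v=\int\chi e_\lambda-\frac\lambda2\int v_\lambda^2\Delta\chi .$$
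Moreover $|\int v_\lambda^2\Delta\chi|\le\min\{4\lambda^{-1}\|\chi\|_\infty,\lambda^{-2}\|\Delta\chi\|_\infty\}\|v\|_2^2$. Multiply by $c_s\lambda^{s-1}$ and integrate in $\lambda$, splitting the last term at $\lambda=R^{-2}$. Using \eqref{eq:S}, we obtain
\begin{gather}
\int\fl v\;X\cdot\nabla v=\int\Big(T:DX-\frac e2\dv X\Big),\label{eq:I}\\
\Big|\int\fl v\;\chi v-\int\chi e\Big|\le CR^{-2s}\|\psi\|_{C^2}S(R/4).\label{eq:II}
\end{gather}
On $\{|x|>R\}$ we have $v=u$ and
\begin{equation}\label{eq:cut}
\fl v+\mu u=g+\omega,\qquad\omega(x):=C_{N,s}\int_{B_{R/2}}\frac{(u-v)(y)}{|x-y|^{N+2s}}\,dy .
\end{equation}
Since $u\in L^1$, we have $|\omega|+|x||\nabla\omega|\le C|x|^{-N-2s}$ there. H\"older's inequality and \eqref{eq:S} give $\int_{|x|>1}|x|^{-N-2s}|w_R|\le CS(R/4)^{1/r}$. Multiplying \eqref{eq:cut} by $\chi u$ and using \eqref{eq:II} and \eqref{eq:known}, we get the bound on $E_2$.

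Next multiply \eqref{eq:cut} by $X\cdot\nabla u\in L^2$, and set $\varphi=|u|^r$. By \eqref{eq:I},
$$\int\Big(T:DX-\frac{e+\mu u^2}2\dv X\Big)=\frac1r\int V\,X\cdot\nabla\varphi-\int u\dv(\omega X).$$
We have $\varphi\in L^1\cap W^{1,\frac{2N}{N+\alpha}}$, because $|u|^{r-1}\in L^{2N/\alpha}$. Replace $|x|^{-a}$ by $(|x|^2+\eps)^{-a/2}$, integrate by parts, symmetrize, and let $\eps\to0$ using HLS. This gives
$$\int V\,X\cdot\nabla\varphi=-\int V\varphi\dv X+\frac a2\iint I_\alpha(x-y)Q_X(x,y)\varphi(x)\varphi(y),$$
where $Q_X(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. This quotient vanishes if both points lie in $B_{R/2}$. If $|x|\ge R$, then
$$\int_{B_{R/2}}I_\alpha(x-y)Q_X(x,y)\varphi(y)\,dy=A\,\frac{X(x)\cdot x}{|x|^{a+2}}+O\Big(R^{-\delta}\frac{|X(x)|}{|x|^{a+1}}\Big),$$
while for $|x|<R$ this integral is zero. Using \eqref{eq:known} for $V$ and rescaling, we arrive at
\begin{align*}
|E_1|\le{}&C\int_{|x|>1}\Big(R^{-\delta}|w_R|^r+R^{-\sigma}\frac{|w_R|}{|x|^{N+2s}}\Big)\Big(|DY|+\frac{|Y|}{|x|}\Big)\\
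&+CR^{N-r\gamma}\iint_{|x|,|y|>1/2}I_\alpha(x-y)|Q_Y(x,y)|\,|w_R(x)|^r|w_R(y)|^r .
\end{align*}
The first bound on $E_1$ follows from \eqref{eq:S}: the quantities $|Y|/|x|$ and $|Q_Y|$ are at most $C\|DY\|_\infty$, and $I_\alpha*(|w_R|^r\chi_{\{|y|>1/2\}})$ is bounded.

For the second bound, use Poincar\'e's inequality in the single integral. In the double integral, $|Q_Y(x,x+z)|\le\int_0^1|DY(x+tz)|\,dt$. The $L^2(dx)$ norm of $(1+|x|)^{-r\gamma}(1+|x+z|)^{-r\gamma}$ is at most $C(1+|z|)^{-r\gamma}$. Hence the double integral is at most $C\|DY\|_2\int I_\alpha(z)(1+|z|)^{-r\gamma}dz\le C\|DY\|_2$.
\end{proof}

Fix a smooth $\eta$ with $\eta=0$ on $[0,1]$, $\eta'>0$ on $(1,8)$ and $\eta=1$ on $[8,\infty)$. Let $\Phi(t)=\eta(t)/t$, $\Omega'=\{2<|x|<7\}$ and $c_0=\frac{(2-r)A}{2r}$. Define
$$P(R):=\int\frac{|w_R|^r}{|x|^a}\Phi(|x|)\,dx=R^{2\gamma-N}\int\frac{|u|^r}{|x|^a}\Phi\Big(\frac{|x|}R\Big)dx,\qquad\tau(R):=\int_{\Omega'}\tr T_R .$$

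\begin{Proposition}[Monotonicity formula]\label{prop:mono}
For large $R$,
$$RP'(R)\ge c\,\tau(R)-C\mathcal E(R).$$
In particular $\int^\infty\tau(R)\frac{dR}R<\infty$.
\end{Proposition}

\begin{proof}
Take $Y=\Phi(|x|)x$ and $\psi=\dv Y$ in Lemma \ref{lem:ident}. In $E_1+\frac12E_2$ the terms with $e_R$ and $\mu w_R^2$ cancel. Since $aA/r=2\gamma c_0$, what remains is
$$\int T_R:DY=c_0\int\frac{|w_R|^r}{|x|^a}\big((2\gamma-N)\Phi-|x|\Phi'\big)+O(\mathcal E(R))=c_0RP'(R)+O(\mathcal E(R)).$$
The symmetric matrix $DY$ has eigenvalues $\eta'(|x|)$ and $\eta(|x|)/|x|$. They are nonnegative everywhere and bounded away from zero on $\Omega'$. This proves the inequality. The last claim follows because $P$ is bounded and $\int^\infty\mathcal E(R)\frac{dR}R<\infty$.
\end{proof}

Let $z_R:=|x|^\gamma|w_R|$. The next step uses the stress tensor in the spirit of Allard's constancy lemma \cite{Al}.

\begin{Lemma}\label{lem:const}
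Suppose $R\to\infty$ along a sequence on which $\tau(R)\to0$. Then, along a subsequence, $z_R$ converges in $L^1(\Omega)$ to one of the constants $0$ and $\ell$.
\end{Lemma}

\begin{proof}
Integrate by parts with a cutoff between $R\Omega$ and $R\Omega'$. Since $\|\Delta v_\lambda\|_{H^1}\le\|v\|_{H^1}$,
$$\int_{R\Omega}(\Delta v_\lambda)^2\le CR^{N/2-\gamma}\|\nabla v_\lambda\|_{L^2(R\Omega')} .$$
Use this for $\lambda\in[\Lambda^{-1},\Lambda]$, and \eqref{eq:res} for the other values of $\lambda$. We obtain
$$\int_\Omega e_R\le\tau(R)+C_\Lambda\tau(R)^{1/2}+C(\Lambda^{-s}+\Lambda^{s-1})\qquad\text{for every }\Lambda>1 .$$
So $e_R\to0$ in $L^1(\Omega)$. By the $L^3$ bound, $e_R$ and $T_R$ tend to zero in $L^2(\Omega)$.

By \eqref{eq:E2}, $\int\psi|x|^{-2\gamma}(Az_R^r-\mu z_R^2)\to0$ for every $\psi\in C_c^\infty(\Omega)$. On $\Omega$ we have $z_R\le\ell+o(1)$, so $Az_R^r-\mu z_R^2$ is bounded and at least $-o(1)$. Hence
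\begin{equation}\label{eq:alg}
Az_R^r-\mu z_R^2\to0\quad\text{in }L^2(\Omega).
\end{equation}
Now
$$\frac Ar\frac{|w_R|^r}{|x|^a}-\frac\mu2w_R^2=|x|^{-2\gamma}\Big(c_0z_R^r+\frac12(Az_R^r-\mu z_R^2)\Big).$$
Therefore \eqref{eq:E1} and the last assertion of Lemma \ref{lem:ident} give
$$\Big|\int z_R^r\dv\big(|x|^{-2\gamma}Y\big)\Big|\le o(1)\|DY\|_2\qquad\text{uniformly in }Y\in C_c^\infty(\Omega).$$
That is, $\nabla z_R^r\to0$ in $H^{-1}(\Omega)$. On a bounded connected Lipschitz domain, Ne\v cas' inequality states that $\|p-\fint p\|_{L^2}\le C\|\nabla p\|_{H^{-1}}$ \cite[Chapter I, \S1]{Te}. So a subsequence of $z_R^r$ converges to a constant in $L^2(\Omega)$. By \eqref{eq:alg}, this constant is $0$ or $\ell^r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemmas \ref{lem:bdd} and \ref{lem:int}, the positivity shown in Section \ref{sec:below}, and Propositions \ref{prop:above} and \ref{prop:below}.
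\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table} and Theorem \ref{thm:power}]
Part (i) is Proposition \ref{prop:signed}(ii). For (ii), take $h(t)=t^{r-1}$, so that $u\sim U_k$. Recall that $b=O(\rho^{-N-2s}\log\rho)$. Then $K<\infty$ if $k<0$, because $U_k\le b/\mu$. Also $K<\infty$ if $r>r_0$, by Proposition \ref{prop:signed}(ii). In these cases $b\sim K\rho^{-N-2s}$.

Each listed profile $t(x)$ solves $\mu t=k\rho^{\alpha-N}t^{r-1}+b$ once the coefficients are multiplied by factors $1+o(1)$. Indeed, $b=o(t)$ in the first case, $t=o(b)$ in the second, and the third is exact for $b=K\rho^{-N-2s}$. By Lemma \ref{lem:root}, $U_k\sim t$. Theorem \ref{thm:power} is the case $k=A>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $j=1$, and suppose $u=O(\rho^{-N-\kappa})$ with $\kappa\ge0$; this is true for $\kappa=0$. Then $F(u)=O(\rho^{-N-\kappa-\alpha})$. Since $A=0$, Lemma \ref{lem:riesz} gives
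$$V=O(\rho^{\alpha-N-\sigma}),\qquad\sigma=\min\{j,\kappa+\tfrac\alpha2\}.$$
By \eqref{eq:crude} with $r=r_0$, we first get $u\in L^1$ and then $u=O(\rho^{-N-\min\{\sigma,2s\}})$. After finitely many steps we reach $\kappa=\min\{j,2s\}$.

If $s>\frac12$, this gives $\kappa=1$. Hence $\dip$ is defined, and by Lemma \ref{lem:riesz}
\begin{equation}\label{eq:dip}
V(x)=\dip\cdot x\,|x|^{\alpha-N-2}+o(|x|^{\alpha-N-1}).
\end{equation}
If $\dip=0$, we continue the iteration with $j=2$.

In case (i) we thus reach $\kappa=2s$ and $V=O(\rho^{\alpha-N-2s})$. Then $|g|\le C|V|u^{\alpha/N}=o(\rho^{-N-2s})$, and Proposition \ref{prop:signed}(i) applies.

In case (ii), the last term of \eqref{eq:up} is $o(b(x))$, and $b\sim K\rho^{-N-2s}$. For $x$ in the given cone and $|y-x|\le\eps\rho$ with $\rho$ large, \eqref{eq:dip} gives
$$g(y)=(1+O(\eps/\delta))\,c\,\dip\cdot x\,\rho^{\alpha-N-2}\,h(u(y)).$$
The claim follows from \eqref{eq:up}, \eqref{eq:low} and Lemma \ref{lem:root}.
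\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Part (i) is Proposition \ref{prop:signed}(iii). For (ii), let $Z(R)=\fint_\Omega z_R$. This is the mean of the bounded function $|x|^\gamma|u|$ over $R\Omega$.

Given $R_n'\to\infty$, the convergence of $\int^\infty\tau\frac{dR}R$ provides $R_n$ with $R_n/R_n'\to1$ and $\tau(R_n)\to0$. Then $Z(R_n)-Z(R'_n)\to0$. By Lemma \ref{lem:const}, all limit points of $Z$ at infinity lie in $\{0,\ell\}$. Since $Z$ is continuous, it converges to $0$ or to $\ell$.

If $Z\to\ell$, the bound $z_R\le\ell+o(1)$ gives (a).

If $Z\to0$, then $S(R)\to0$, and $P(R)\to0$ by \eqref{eq:S}. Integrating Proposition \ref{prop:mono} from $R$ to $\infty$ gives $P(R)\le C\mathcal E(R)$. Moreover $\int_{1<|x|<2}|w_{2R}|^r\le CP(R)$, and $\mathcal E$ is nonincreasing. By Young's inequality, for every $\eps>0$,
$$S(2R)\le C\mathcal E(R)\le(\eps+CR^{-\delta})S(R/4)+C_\eps R^{-\frac{\sigma r}{r-1}} .$$
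Lemma \ref{lem:iter}(b) yields $S(R)=O(R^{-\sigma r/(r-1)})$. This is (b), because $\gamma+\frac\sigma{r-1}=\frac{\alpha+2s}{r-1}$. As this exponent exceeds $\gamma$, (a) and (b) exclude each other.
\end{proof}

\begin{Remark}\label{rem:stable}
Stability outside a compact set implies $(r-1)\int V|u|^{r-2}\varphi^2\le C\|\varphi\|_{H^s}^2$ for all test functions $\varphi$ supported outside a ball; here $|0|^{r-2}=\infty$. Under (b), $(V|u|^{r-2})(R\,\cdot)\to\infty$ in measure on $\Omega$. The inequality then fails for $\varphi(\cdot/R)$, with $0\neq\varphi\in C_c^\infty(\Omega)$ and $R$ large. Such solutions therefore satisfy (a).
\end{Remark}

\appendix
\section{A positive solution with $\int F(u)<0$}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $F_\eps(t)=\eps t_+^r-(t-1)_+^r$ with $0<\eps<1$, so that $|F_\eps'(t)|\le rt_+^{r-1}$. Constants below are independent of $\eps$. Put
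$$\mathcal D_\eps(u)=\int(I_\alpha*F_\eps(u))F_\eps(u),\qquad\mathcal J_\eps(u)=\tfrac12\|(-\Delta)^{s/2}u\|_2^2+\tfrac\mu2\|u\|_2^2-\tfrac12\mathcal D_\eps(u).$$
We use \cite[Theorem 1.1 and Section 3]{CGT}. If $F\not\equiv0$ satisfies (f1)--(f2), is $o(|t|^{r_0})$ at zero and is $o(|t|^q)$ at infinity, then there is a nontrivial radial solution at the radial mountain pass level, and it satisfies the Pohozaev identity. In our case we obtain a solution $u=u_\eps$ with
$$(N-2s)\|(-\Delta)^{s/2}u\|_2^2+N\mu\|u\|_2^2=(N+\alpha)\mathcal D_\eps(u).$$
Testing the equation with $u_-$ gives $u\ge0$, and hence $u>0$.

Fix a radial $\varphi\in C_c^\infty$ with $\max\varphi>1$. Then $\mathcal D_\eps(\varphi)\ge c$ for small $\eps$, so $\mathcal J_\eps(u)\le\max_{t>0}\mathcal J_\eps(\varphi(\cdot/t))\le C$. Together with the Pohozaev identity, this gives $\|u\|_{H^s}\le C$.

Let $p=\frac{2N}{N+\alpha}$, so that $2<rp<2^*_s$. By the Pohozaev identity and HLS,
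$$c\|u\|_{H^s}^2\le\mathcal D_\eps(u)\le C\|F_\eps(u)\|_p^2\le C\|u\|_{H^s}^{2r}.$$
Thus $\|u\|_{H^s}\geq c$ and $\|F_\eps(u)\|_p\ge c$. For small $\eps$ it follows that $\|(u-1)_+\|_{rp}\ge c$. Interpolating between $L^r$ and $L^{2^*_s}$, we get $\|(u-1)_+\|_r\ge c$.

It remains to bound $\|u\|_r$, which is finite by Lemma \ref{lem:int}. Define $n$ by $\frac{2r-1}n=\frac1r+\frac\alpha N$. Since $r_0<r<r^*<2-\frac{N-\alpha}{2N}$, one checks that $r<n<rp$ and $\frac rn>\frac\alpha N$. From $u=G*g$ and HLS,
$$\|u\|_r\le C\|g\|_r\le C\|u\|_n^{2r-1}.$$
If $n\ge2$, the right-hand side is bounded. If $n<2$, then $\|u\|_n\le\|u\|_r^\vartheta\|u\|_2^{1-\vartheta}$, and the inequality $\vartheta(2r-1)<1$ is equivalent to $r>r_0$. In both cases $\|u\|_r\le C$.

Therefore $\int F_\eps(u)\le C\eps-c<0$ for small $\eps$. Corollary \ref{cor:table}(ii) applies with $k=\eps rA<0$.
\end{proof}

\end{document}
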